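\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Pic{{\mathrm{Pic}}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\one{{\mathbf 1}}

\begin{document}

\title[2-divisibility on K3 surfaces in characteristic 2]
{A short proof of the 2-divisibility theorem for K3 surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katsura, Kond\=o and Sch\"utt determined for which $n$ a K3 surface in
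characteristic 2 can carry $n$ disjoint smooth rational curves with 2-divisible sum.
We give a short proof of their theorem by means of binary codes.
One counting argument settles both finite height and the exception at Artin invariant 1,
and one gluing construction produces all the supersingular cases.
\end{abstract}

\maketitle

\section{Introduction}

Consider a K3 surface $X$ over an algebraically closed field $k$.
An \emph{even set} on $X$ is a non-empty set of pairwise disjoint $(-2)$-curves
(smooth rational curves) whose sum lies in $2\Pic(X)$.
Over the complex numbers an even set has 8 or 16 elements, by Nikulin \cite{N1}.
In characteristic 2 there are two further possibilities.
The complete answer, in terms of the Picard number $\rho$ and the Artin invariant $\sigma$,
is due to Katsura, Kond\=o and Sch\"utt.

\begin{theorem}[{\cite[Theorem 1.1]{KKS}}]\label{thm}
Suppose that $k$ has characteristic $2$.
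Every even set on $X$ has $8$, $12$, $16$ or $20$ elements. Moreover:
\begin{enumerate}
\item[(i)]
If $\rho(X)<22$, every even set on $X$ has $8$ elements.
There are K3 surfaces over $k$ with $\rho<22$ which carry an even set.
\item[(ii)]
If $\rho(X)=22$, the cardinalities of the even sets on $X$ are exactly
\[
\begin{array}{ll}
8,\ 12,\ 16 & \text{for } \sigma=1,\\
8,\ 12,\ 16,\ 20\quad & \text{for } 2\leq\sigma\leq 9,\\
12,\ 20 & \text{for } \sigma=10.
\end{array}
\]
\end{enumerate}
\end{theorem}

The proof in \cite{KKS} studies the inseparable double cover attached to an even set,
including its conductrix, its singularities and an associated vector field.
It then treats the supersingular cases in several groups, using Weierstrass equations,
Mordell--Weil lattices, inseparable base change and Shimada's list \cite{Sh1} of
quasi-elliptic fibrations. Along the way it describes the covers, which we do not attempt.
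Katsura--Sch\"utt \cite{KS} have since applied the covering method in characteristic 3.

Our proof uses none of these tools.
The even subsets of an even set form a binary code.
A sum of squares shows that this code is small (Lemma \ref{lem:code}),
so the curves span a large isotropic subspace of $\Pic(X)/2\Pic(X)$.
This gives the restriction in (i) and the exception at $\sigma=1$ at the same time
(Proposition \ref{prop:small}).
The exception at $\sigma=10$ is a parity check in $D_4$ (Proposition \ref{prop:ten}).
For existence we take a code of the largest possible dimension and glue it into
a Picard lattice with the smallest permitted $\sigma$.
All larger values of $\sigma$ come from sublattices (Proposition \ref{prop:lattice}).

Apart from textbook material and the Kummer surface in Example \ref{ex:Kummer},
we quote two general results on Picard groups of K3 surfaces, Theorems \ref{thm:RS}
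and \ref{thm:height}. Neither concerns configurations of curves.
The first is also used in \cite{KKS}. The second is not; it enters at the point where \cite{KKS}
appeals to the classification of surfaces and the unirationality of certain Enriques surfaces.

Several of the ideas have earlier sources.
Estimating the code of a set of nodes through an isotropic subspace
is the method of Beauville \cite{Be} (see also \cite{N1}).
Shimada \cite{Sh2} describes supersingular Picard lattices in characteristic 2
by codes of length 21.
Matsumoto \cite[Section 3]{M} studies overlattices of $A_1^m$ and embeds
Kummer lattices into these Picard lattices.
Lemma \ref{lem:n} and Example \ref{ex:Kummer} follow \cite{KKS}; we include their proofs.

\subsection*{Notation}
From now on $k$ has characteristic 2.
Lattices are non-degenerate, $L^*$ is the dual of $L$, and a root is a vector of square $-2$.
The lattices $D_4$ and $E_8$ are negative definite, $U$ is the hyperbolic plane,
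and $L(2)$ is $L$ with its form doubled.

An even lattice $L$ is \emph{of type} I if $x^2\in\Z$ for all $x\in L^*$.
Then $2x\cdot y\in\Z$ for $x,y\in L^*$, so $A_L=L^*/L$ is an $\F_2$-vector space.
It carries the quadratic form $q(x)=x^2 \bmod 2$, whose polar form is non-degenerate.
Hence its dimension is even, and we write it as $2\sigma(L)$.
Orthogonal sums preserve type I, and $\sigma$ is additive.
The lattices $U(2)$, $D_4$, $E_8(2)$ are of type I with $\sigma=1,1,4$.

We call a subspace $H\subset A_L$ \emph{singular} if $q$ vanishes on it.
The even overlattices $L'\supset L$ of finite index are the preimages in $L^*$
of the singular subspaces \cite[Proposition 1.4.1]{N2}.
Since $L'^*\subset L^*$, each of them is again of type I, and
\begin{equation}\label{eq:index}
[L':L]=2^{\sigma(L)-\sigma(L')}.
\end{equation}

\section{Picard lattices}

We first state the two quoted results.

\begin{theorem}[Artin \cite{A}, Rudakov--Shafarevich \cite{RS1,RS2}]\label{thm:RS}
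If $\rho(X)=22$, then $\Pic(X)$ is of type {\rm I}, and the Artin invariant
$\sigma=\sigma(\Pic(X))$ satisfies $1\leq\sigma\leq10$.
Every lattice $L$ of type {\rm I} and signature $(1,21)$ with $\sigma(L)=\sigma$
is isometric to $\Pic(X)$.
\end{theorem}

\begin{theorem}[Artin \cite{A}, van der Geer--Katsura \cite{GK}]\label{thm:height}
If $5\leq\rho(X)<22$, then $X$ has finite height.
If $X$ has finite height, then the Chern class map
\[
c_1:\Pic(X)\otimes_{\Z}k\longrightarrow {\rm H}^1(X,\Omega^1_X)
\]
is injective.
\end{theorem}

The first assertion is Artin's theorem on elliptic K3 surfaces \cite[Theorem 1.7]{A}.
It applies because $\rho\geq5$ gives a genus one fibration, and a quasi-elliptic
K3 surface has $\rho=22$. (The assertion is now known for all $\rho<22$; see \cite{KM,IIK}.)
For the second assertion see \cite[Section 10]{GK}, and also \cite[Section 6]{Br}.

\begin{lemma}\label{lem:isotropic}
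Let $W\subset\Pic(X)/2\Pic(X)$ be a subspace on which the intersection pairing modulo $2$
vanishes. Then $\dim W\leq10$ if $\rho(X)<22$, and $\dim W\leq11+\sigma$ if $\rho(X)=22$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\rho(X)\leq10$.
If $10<\rho(X)<22$, Theorem \ref{thm:height} embeds $W\otimes k$ in the
20-dimensional space ${\rm H}^1(X,\Omega^1_X)$.
The cup product on this space is non-degenerate by Serre duality,
and on Chern classes it is the intersection number modulo 2.
Thus $W\otimes k$ lies in its own orthogonal complement, and $\dim W\leq10$.

If $\rho(X)=22$, the radical of the pairing is $2\Pic(X)^*/2\Pic(X)$, of dimension $2\sigma$.
Hence $\dim W\leq 2\sigma+\frac12(22-2\sigma)=11+\sigma$.
\end{proof}

To pass from roots to curves we use a standard argument (cf.\ \cite[Section 2.1]{Sh1}).

\begin{criterion}\label{crit}
Let $e_1,\dots,e_n\in\Pic(X)$ be pairwise orthogonal roots with $\sum e_i\in2\Pic(X)$.
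Assume that the $\pm e_i$ are the only roots of $\Pic(X)$ in $V=\sum\Q e_i$.
Then $X$ carries an even set of $n$ curves.
\end{criterion}

\begin{proof}
As $V$ is negative definite, $V^\perp$ meets the positive cone of $\Pic(X)\otimes\R$.
The hyperplanes orthogonal to roots are locally finite in this cone,
and only those of the roots in $V$ contain $V^\perp$.
So there is $h\in\Pic(X)$ with $h^2>0$ such that the roots orthogonal to $h$
are exactly the $\pm e_i$.
After applying an element of the Weyl group to $h$ and the $e_i$, we may assume that $h$ is nef
\cite[Chapter 8, Section 2]{H}.
By Riemann--Roch we may change signs so that each $e_i$ is effective.
Neither step affects the divisibility of $\sum e_i$.

Every irreducible component of an effective divisor in the class $e_i$ is orthogonal to $h$.
By the Hodge index theorem and adjunction it is a $(-2)$-curve,
so its class is one of $e_1,\dots,e_n$.
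These classes are linearly independent, so $e_i$ is the class of a single $(-2)$-curve.
The $n$ curves are disjoint because $e_i\cdot e_j=0$ for $i\neq j$.
\end{proof}

\section{$(-2)$-curves and codes}

In this section and the next, $\{E_1,\dots,E_n\}$ is an even set on $X$, and we put
$\delta=\frac12\sum E_i\in\Pic(X)$. Thus
\begin{equation}\label{eq:delta}
\delta^2=-n/2,\qquad \delta\cdot E_i=-1.
\end{equation}

\begin{lemma}\label{lem:n}
We have $n\in\{8,12,16,20\}$.
\end{lemma}

\begin{proof}
Since $\delta^2$ is even, $4$ divides $n$. Also $n<\rho(X)\leq22$.
Suppose that $n=4$. Then $\delta$ is a root of positive degree with respect to an ample class,
so it is represented by an effective divisor $D$.
By \eqref{eq:delta}, $D$ contains every $E_i$.
But then $-\delta$, the class of $D-\sum E_i$, is effective too, which is impossible.
\end{proof}

The \emph{weight} $|w|$ of a word $w\in\F_2^n$ is its number of non-zero coordinates.
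We write $\one=(1,\dots,1)$.

\begin{definition}
An \emph{admissible code} of length $n$ is a subspace $C\subset\F_2^n$ containing $\one$
in which the weight of every non-zero word is divisible by 4 and at least 8.
\end{definition}

\begin{lemma}\label{lem:code}
An admissible code $C$ of length $n=8,12,16,20$ has dimension at most $1,1,5,7$, respectively.
\end{lemma}

\begin{proof}
If $w\in C$ is different from $0$ and $\one$, then so is $w+\one$, whence $8\leq|w|\leq n-8$.
For $n\leq12$ there is no such $w$.
For $n=16$ or $20$, every such $w$ satisfies $n-2|w|=\pm(n-16)$.
The character sum $\sum_{w\in C}(-1)^{w_i+w_j}$ equals $0$ or $\#C$, and it equals $\#C$
when $i=j$. Therefore
\[
n\cdot\#C\;\leq\;\sum_{i,j}\sum_{w\in C}(-1)^{w_i+w_j}
=\sum_{w\in C}(n-2|w|)^2=2n^2+(\#C-2)(n-16)^2.
\]
This gives $\#C\leq32$ for $n=16$, and $\#C\leq192<2^8$ for $n=20$.
\end{proof}

The last inequality is a case of the Grey--Rankin bound of coding theory (see \cite{MS}).

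\subsection{Examples}
We show that the four bounds are attained, and then exhibit an even set with $\rho<22$.

\begin{example}[Codes of dimension $1,1,5,7$]\label{ex:codes}
For $n=8$ and $n=12$ take $\{0,\one\}$.
For $n=16$ take the 5-dimensional space of affine functions $\F_2^4\to\F_2$;
the non-constant ones have weight 8.

For $n=20$ we use a binary form of the hexacode (cf.\ \cite{CoS}).
Consider the six points
\[
(1:t:t^2)\quad(t\in\F_4),\qquad(0:0:1),\qquad(0:1:0)
\]
of ${\mathbf P}^2(\F_4)$. No three are collinear: the first five lie on a smooth conic
and have distinct images under projection from the sixth.
Each point of the plane lies on five lines, so every line contains
either none or two of the six points.

Let $\Sigma\subset\F_4^3$ consist of the 18 non-zero vectors above these points.
To a linear form $\lambda:\F_4^3\to\F_4$ attach the word
$({\rm Tr}_{\F_4/\F_2}\lambda(x))_{x\in\Sigma}$.
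The three elements of $\F_4^\times$ have traces $0,1,1$, so each of the six points
at which $\lambda$ does not vanish contributes 2 to the weight.
For $\lambda\neq0$ the weight is therefore 8 or 12.
In particular these words form a 6-dimensional subspace of $\F_2^{18}$.
Append two zero coordinates and take the span with $\one\in\F_2^{20}$.
The result has dimension 7 and non-zero weights $8,12,20$.
\end{example}

\begin{example}[$n=8$ and $\rho<22$]\label{ex:Kummer}
Let $\Gamma$ be an ordinary elliptic curve.
By Shioda \cite{S} and Katsura \cite{K}, the singularities of $(\Gamma\times\Gamma)/\{\pm1\}$
are four points of type $D_4$, the images of the four fixed points,
and the minimal resolution $X$ is a K3 surface.
The orthogonal complement of the 16 exceptional curves in $\Pic(X)\otimes\Q$
injects into ${\rm NS}(\Gamma\times\Gamma)\otimes\Q$, which has dimension
$2+{\rm rank}\,{\rm End}(\Gamma)\leq4$. Hence $\rho(X)\leq20$.

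The first projection induces an elliptic fibration $X\to\Gamma/\{\pm1\}={\mathbf P}^1$.
Each of the two fixed points of $-1$ on $\Gamma$ gives a fiber with nine components
which contains two disjoint $D_4$-configurations.
Such a fiber has type ${\rm I}_4^*$, so it has four disjoint components of multiplicity 1
and five components of multiplicity 2.
The sum of the two fibers lies in $2\Pic(X)$.
Thus their eight components of multiplicity 1 form an even set.
\end{example}

\section{Cases $\rho<22$, $\sigma=1$ and $\sigma=10$}

We can now prove all the remaining restrictions on $n$.

\begin{proposition}\label{prop:small}
If $\rho(X)<22$, then $n=8$. If $\rho(X)=22$ and $\sigma=1$, then $n\neq20$.
\end{proposition}

\begin{proof}
Let $C$ be the kernel and $W$ the image of the linear map
\begin{equation}\label{eq:map}
\F_2^n\longrightarrow\Pic(X)/2\Pic(X),\qquad w\longmapsto\sum w_iE_i.
\end{equation}
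The non-zero words of $C$ correspond to the even subsets of $\{E_1,\dots,E_n\}$,
so $C$ is admissible by Lemma \ref{lem:n}.
By Lemma \ref{lem:code},
\[
\dim W=n-\dim C\geq 11,\ 11,\ 13\qquad\text{for } n=12,\ 16,\ 20,
\]
respectively. On the other hand, all the numbers $E_i\cdot E_j$ are even.
Lemma \ref{lem:isotropic} gives $\dim W\leq10$ if $\rho(X)<22$,
and $\dim W\leq12$ if $\sigma=1$.
\end{proof}

\begin{proposition}\label{prop:ten}
If $\rho(X)=22$ and $\sigma=10$, then $n\neq8,16$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:RS} we have $\Pic(X)\cong D_4\oplus M$ with
$M=U(2)\oplus E_8(2)\oplus E_8(2)$.
In $M$ all products are even and all squares are divisible by 4.
Realize $D_4$ as the set of vectors in $\Z^4$ with even coordinate sum,
with the negative of the standard form, and let $x$ be the $D_4$-component of $\delta$.

Suppose that $8$ divides $n$. Then $x^2\equiv\delta^2\equiv0\pmod4$,
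so the four coordinates of $x$ are all even or all odd.
In both cases $x\cdot y$ is even for every $y\in D_4$.
Hence $\delta$ has even product with all of $\Pic(X)$, contrary to \eqref{eq:delta}.
\end{proof}

\begin{remark}
We also recover the theorem of Catanese--Sch\"utt \cite{CaS} that $X$ has at most 12
disjoint $(-2)$-curves if $\rho(X)<22$.
Given 13 such curves, the kernel of the map \eqref{eq:map} formed with them contains a
3-dimensional subspace, by Lemma \ref{lem:isotropic}.
Its seven non-zero words have total weight 56, by Proposition \ref{prop:small}.
But each of the 13 coordinates contributes at most 4 to this total.
\end{remark}

\section{Overlattices}

In this section we construct lattices to which Criterion \ref{crit} applies.
Let $V$ be the rational quadratic space with an orthogonal basis $e_1,\dots,e_n$
of vectors of square $-2$. For an admissible code $C$ of length $n$, put
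\[
N_C=\Bigl\{\tfrac12\sum x_ie_i\;:\;x\in\Z^n,\ (x \bmod 2)\in C\Bigr\}\subset V.
\]
Up to sign this is Construction A of \cite{CoS}.

\begin{lemma}\label{lem:NC}
$N_C$ is an even lattice of type {\rm I} with $\sigma(N_C)=\frac n2-\dim C$.
Its only roots are the $\pm e_i$.
\end{lemma}

\begin{proof}
The vector $\frac12\sum x_ie_i$ has square $-\frac12\sum x_i^2$,
and $\sum x_i^2$ is congruent modulo 4 to the weight of $x\bmod2$. So $N_C$ is even.
For a root we have $\sum x_i^2=4$. As $C$ has no word of weight 4, the root is some $\pm e_i$.

A vector of $N_C^*$ has integral product with each $e_i$ and with $\frac12\sum e_i$.
It is therefore $\frac12\sum y_ie_i$ with $y\in\Z^n$ and $\sum y_i$ even,
and its square is an integer.
Finally, $N_C$ contains $\bigoplus\Z e_i$ with index $\#C$,
so $A_{N_C}$ has order $2^{n-2\dim C}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be non-degenerate quadratic spaces over $\F_2$ of dimensions $2a>0$ and $2b>0$.
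Then $A\oplus B$ has a singular subspace $H$ with $H\cap A=0$ and
\[
\dim H=\begin{cases}2b&\text{if } a>b,\\ a+b-1&\text{if } a\leq b.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the planes with forms $xy$ and $x^2+xy+y^2$.
Recall that a non-degenerate space of dimension $2m$ is isometric to $u^m$ or
$u^{m-1}\oplus v$, and that $u^2\cong v^2$.

If $a>b$, it follows that $A$ contains both $u^b$ and $u^{b-1}\oplus v$.
So there is an isometric embedding $B\to A$, and we take its graph for $H$.

Let $a\leq b$. Both $u$ and $v$ contain a line $\ell$ on which $q$ is non-zero.
Put $S=u^{a-1}\oplus\ell$. Then $A$ contains $S$, and $B$ contains $S\oplus u^{b-a}$.
Let $H$ be spanned by the diagonal of $S\oplus S$ and by one singular line
in each of the last $b-a$ planes. Its dimension is $(2a-1)+(b-a)$.

In both cases $H$ is singular and projects injectively to $B$.
\end{proof}

\begin{table}[ht]
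\centering
\begin{tabular}{|c|c|l|c|c|c|c|c|}
\hline
$n$ & $\dim C$ & $K$ & $\sigma(N_C)$ & $\sigma(K)$ & $\dim H$ & $\sigma_{\min}$ & $\sigma_{\max}$\\
\hline
8  & 1 & $U(2)\oplus D_4\oplus E_8(2)$ & 3 & 6 & 8 & 1 & 9\\
12 & 1 & $U(2)\oplus E_8(2)$           & 5 & 5 & 9 & 1 & 10\\
16 & 5 & $U(2)\oplus D_4$              & 3 & 2 & 4 & 1 & 9\\
20 & 7 & $U(2)$                        & 3 & 1 & 2 & 2 & 10\\
\hline
\end{tabular}
\medskip
\caption{Data for the gluing}\label{tab}
\end{table}

\begin{proposition}\label{prop:lattice}
Fix a row of Table \ref{tab} and an integer $s$ with $\sigma_{\min}\leq s\leq\sigma_{\max}$.
There is a lattice $\Lambda$ of type {\rm I} and signature $(1,21)$ with $\sigma(\Lambda)=s$
which contains $e_1,\dots,e_n$ and $\frac12\sum e_i$,
and whose only roots in $V$ are the $\pm e_i$.
\end{proposition}

\begin{proof}
Let $C$ be the code of length $n$ from Example \ref{ex:codes}.
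The lattice $K$ in the table is of type I and has signature $(1,21-n)$.
Choose $H\subset A_{N_C}\oplus A_K$ by Lemma \ref{lem:glue},
and let $\Lambda_1$ be the corresponding overlattice of $N_C\oplus K$.
We obtain lattices of type I
\[
\Lambda_0:=N_{\{0,\one\}}\oplus K\;\subset\;N_C\oplus K\;\subset\;\Lambda_1.
\]
By Lemma \ref{lem:NC} and \eqref{eq:index},
\[
\sigma(\Lambda_0)=\tfrac n2-1+\sigma(K)=\sigma_{\max},\qquad
\sigma(\Lambda_1)=\sigma(N_C)+\sigma(K)-\dim H=\sigma_{\min}.
\]
The abelian group $\Lambda_1/\Lambda_0$ has order $2^{\sigma_{\max}-\sigma_{\min}}$,
so it has a subgroup $\Lambda/\Lambda_0$ of order $2^{\sigma_{\max}-s}$.
Being an even overlattice of $\Lambda_0$, the lattice $\Lambda$ is of type I with
$\sigma(\Lambda)=s$, and it contains the $e_i$ and $\frac12\sum e_i$.
Since $H\cap A_{N_C}=0$, we have $\Lambda\cap V\subset\Lambda_1\cap V=N_C$.
The claim about roots now follows from Lemma \ref{lem:NC}.
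\end{proof}

\section{Proof of Theorem \ref{thm}}

Lemma \ref{lem:n} gives the four possible cardinalities.
Part (i) consists of Proposition \ref{prop:small} and Example \ref{ex:Kummer}.

For part (ii), let $\rho(X)=22$, so that $1\leq\sigma\leq10$, and let $n\in\{8,12,16,20\}$.
Propositions \ref{prop:small} and \ref{prop:ten} exclude the pairs
$(n,\sigma)=(20,1)$, $(8,10)$ and $(16,10)$.
Every other pair satisfies $\sigma_{\min}\leq\sigma\leq\sigma_{\max}$ in Table \ref{tab}.
Take the lattice $\Lambda$ of Proposition \ref{prop:lattice} with $s=\sigma$.
By Theorem \ref{thm:RS} it is isometric to $\Pic(X)$,
and Criterion \ref{crit} yields an even set of $n$ curves on $X$. \qed

\end{document}
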